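\documentclass[twoside]{article}
\usepackage[left=3.5cm,right=3.5cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sc,tiny,center]{titlesec}
\titleformat{\subsection}{\normalfont\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{\Large\scshape zero-cycles on intersections\\ of three quadrics in $\bbP^{10}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

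\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth complete intersection of three quadrics in $\bbP^{10}$ over a number field. We prove unconditionally that $X$ has a zero-cycle of degree one over every totally imaginary finite extension whose local degrees at finitely many prescribed places are divisible by $2^{11}$. Eleven variables is below the square-root barrier of the circle method. The main step is a local-global statement for lines on intersections of two quadrics in $\bbP^8$. We also show that three quadratic forms in eleven variables over any field of cohomological dimension one and characteristic not $2$ have a common zero in an extension of odd degree.
\end{abstract}

\section*{Introduction}

A smooth complete intersection of dimension at least three has no non-constant Brauer classes. Over a number field, the conjectures of Colliot-Th\'el\`ene, Sansuc, Kato and Saito (see \cite{HW}) therefore predict that local conditions decide whether it has a zero-cycle of degree one. For $R$ quadrics, the value $4R$ for the number of variables is a natural threshold. Below it, even square-root cancellation in the exponential sums of the circle method leaves an error larger than the main term.

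For two quadrics, geometric methods have crossed this threshold. The smooth Hasse principle was proved in at least nine variables by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS}. Eight variables were treated by Heath-Brown \cite{HB} in the smooth case (see also \cite{CT}) and by Molyakov \cite{Mo} in general, and seven variables by Wei \cite{We}. For smooth intersections in five or six variables, conditional results are given in \cite{Wi,MS}, and unconditional results for some families over $\bbQ$ in \cite{CTSk26}.

For three quadrics the threshold is twelve variables, while Birch's general theorem \cite{Bi} applies from twenty-seven variables on. We prove the following statement in eleven variables. It combines Theorems \ref{cdone} and \ref{main} below.

\begin{theorem*}
\begin{itemize}
\item[(i)] Let $k$ be a number field and let $X\subset\bbP^n_k$, $n\geqslant10$, be a smooth complete intersection of three quadrics. There is a finite set $S$ of finite places of $k$ with the following property. If $K/k$ is a finite extension such that $K$ is totally imaginary and $2^{11}$ divides $[K_w:k_v]$ for all $v\in S$ and all $w\mid v$, then $X_K$ has a zero-cycle of degree $1$.
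\item[(ii)] Over a field of characteristic different from $2$ and of $2$-cohomological dimension at most $1$, any three quadratic forms in eleven variables have a non-trivial common zero in an extension of odd degree.
\end{itemize}
\end{theorem*}

The point of (i) is that $K$ is subject only to conditions at finitely many places, and these do not depend on $K$. No hypothesis on primes or on Tate--Shafarevich groups is used.

The main step concerns lines on a smooth intersection of two quadrics. Browning, Chan and Rome \cite[Proposition 2.11]{BCR} prove the Hasse principle for such lines in at least eleven variables, and conditionally in at least eight. In nine variables, after an extension of odd degree, we show that lines over all completions give a line over every extension whose local degrees at finitely many places are even (Theorem \ref{lines}). If the intersection contains a quadric threefold, no extension is needed (Corollary \ref{threefold}).

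As in \cite{Sl,HB,CT}, we reach points through conics. As in \cite{Mo,We}, we combine the fibration theorem of Harpaz and Wittenberg \cite{HW} with descent along extensions of odd degree. Wei \cite{We} uses the singular quadric provided by a discriminant of odd degree, and linear spaces are built one vector at a time in \cite{Lp,BCR}. Here we use the parity of the discriminant twice, and each use saves one variable in this inductive construction. The first singular quadric reduces the problem to lines in $\bbP^8$. The second shows that the lines through a suitable point form a threefold ruled by conics. The resulting parameter space has two fibration structures. One shows that the Brauer--Manin obstruction is the only one for it, and the other shows that its Brauer group is trivial.

These results fall short of the Hasse principle. We do not prove that local points on $X$ suffice over $k$ itself, and the appendix shows that our parameter space can fail to be locally soluble. Nor do we settle the case of two quadrics in $\bbP^5$.

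\subsection*{Conventions}

\begin{itemize}
\item All fields have characteristic different from $2$, and $\bar k$ is an algebraic closure of $k$.
\item For a quadratic form $Q$ we write $Q(x,y)$ for the symmetric bilinear form with $Q(x,x)=Q(x)$.
\item A subspace, or a non-zero vector, is \emph{null} for a family of forms if all of them vanish on it.
\item If $x$ is null for a pair $A,B$, then $x^\perp=\{y: A(x,y)=B(x,y)=0\}$. The forms descend to $x^\perp/x$, whose null subspaces correspond to the null subspaces containing $x$.
\item We use the same letter for a non-zero vector and for the point it defines.
\item The Brauer group of a smooth projective $k$-variety is called \emph{trivial} if it is the image of $\Br(k)$.
\end{itemize}

\section{Preliminaries}

\subsection*{The local-global principle for zero-cycles}

A smooth projective geometrically integral variety $V$ over a number field satisfies (Br-ZC) if it has a zero-cycle of degree $1$ whenever it has a family of local zero-cycles of degree $1$ orthogonal to $\Br(V)$. This property is a birational invariant. We use the following case of \cite[Theorem 8.3 and Corollary 8.4]{HW}.

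\begin{theorem}[Harpaz--Wittenberg]\label{HW}
Let $V\to V_1$ be a dominant morphism of smooth projective geometrically integral varieties over a number field $k$. Suppose that $V_1$ is $k$-rational and that the geometric generic fibre is rationally connected. If the fibres over the closed points of a dense open subset of $V_1$ satisfy {\rm(Br-ZC)}, then so does $V$.
\end{theorem}

\begin{definition}
A geometrically integral $k$-variety $V$ is a \emph{tower} if there is a chain of fields $k=L_0\subset L_1\subset\dots\subset L_h=k(V)$ in which each $L_{i+1}$ is the function field of a smooth quadric of positive dimension or of a Severi--Brauer variety over $L_i$.
\end{definition}

\begin{proposition}\label{tower}
A smooth projective tower over a number field satisfies {\rm(Br-ZC)}.
\end{proposition}

\begin{proof}
We argue by induction on $h$, over all number fields at once. The case $h=0$ is clear. Let $V_1$ be the quadric or Severi--Brauer variety with function field $L_1$. After changing the model, there is a morphism $V\to V_1$. We may assume that $V$ has a zero-cycle of degree $1$ over every completion. Then so does $V_1$. By Springer's theorem and the Hasse--Minkowski theorem, or by the Albert--Brauer--Hasse--Noether theorem, $V_1$ has a rational point. Hence it is $k$-rational.

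The geometric generic fibre of $V\to V_1$ is rationally connected by \cite{GHS}. By spreading out, the fibres over the closed points of a dense open subset are towers with $h-1$ steps. Theorem \ref{HW} applies.
\end{proof}

\begin{lemma}\label{brauerconics}
Let $F$ be a smooth projective geometrically integral variety over a field $k$ of characteristic $0$, with trivial Brauer group. Let $\Gamma_1,\Gamma_2$ be smooth conics over $L=k(F)$, with classes $\gamma_1,\gamma_2\in\Br(L)$. Suppose that each $\gamma_i$ ramifies along at most one prime divisor of $F$. Then a smooth projective $k$-variety with function field $L(\Gamma_1)$ or $L(\Gamma_1\times\Gamma_2)$ has trivial Brauer group.
\end{lemma}

\begin{proof}
The first case follows from the second by taking $\Gamma_2=\bbP^1$. The surface $\Gamma_1\times\Gamma_2$ is geometrically rational, and Galois acts trivially on its geometric Picard group $\bbZ^2$. Thus every unramified class on its function field comes from some $b\in\Br(L)$.

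Let $D$ be a prime divisor of $F$, with function field $\kappa$ and uniformizer $\pi$, and let $\chi_i$ be the residue of $\gamma_i$ along $D$. The conic $\Gamma_1$ has an equation $x^2-ay^2=cz^2$ or $x^2-ay^2=\pi cz^2$, with $a,c$ units. A component of its reduction defines an extension of the valuation to $L(\Gamma_1)$. This extension has ramification index $1$, and its residue field is a regular extension of the field $\kappa(\chi_1)$ cut out by $\chi_1$. Repeating the construction with $\Gamma_2$, we obtain a valuation of ramification index $1$ whose residue field is regular over $\kappa(\chi_1,\chi_2)$. The residue of $b$ along $D$ vanishes in this field, so it lies in the group generated by $\chi_1$ and $\chi_2$.

Each $\gamma_i$ ramifies along at most one divisor. Whether or not these divisors coincide, we can therefore subtract from $b$ a combination of $\gamma_1,\gamma_2$ so that all its residues vanish. By purity the result lies in $\Br(F)$, so it is constant. Since $\gamma_1,\gamma_2$ vanish in $L(\Gamma_1\times\Gamma_2)$, the lemma follows.
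\end{proof}

\subsection*{The intersections of two quadrics}

Amer's theorem says that forms $A,B$ over $k$ have a null subspace of dimension $m$ if and only if $A+tB$ has one over $k(t)$; see \cite{Am} and \cite[\S2]{CT}. Together with Springer's theorem, it gives the following.

\begin{theorem}\label{amer}
If two quadratic forms over $k$ have a null subspace of dimension $m$ over an extension of odd degree, then they have one over $k$.
\end{theorem}

We use these facts from \cite{Rd}, in characteristic $0$. Two forms $A,B$ define a smooth complete intersection if and only if $\det(\lambda A+\mu B)$ is non-zero and has distinct roots. In that case every singular member of the pencil has corank $1$. The scheme of lines on a smooth intersection in $\bbP^n$, $n\geqslant4$, is smooth of pure dimension $2n-8$. A smooth intersection in $\bbP^8$ contains only finitely many linear spaces of dimension $3$.

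We also use that a smooth complete intersection of dimension at least $3$ over a field of characteristic $0$ has trivial Brauer group \cite[\S8.3]{CTSk21}. The next lemma is a form of \cite[Lemma 1.11]{CSS}.

\begin{lemma}\label{integral}
Consider a pencil of quadrics in $\bbP^m$, $m\geqslant3$, over an algebraically closed field. Suppose that all its members have rank at least $3$ and that its base scheme contains no linear space of codimension $2$. Then the base scheme is an integral complete intersection and lies in no hyperplane.
\end{lemma}

\begin{proof}
The members of the pencil are irreducible, so the base scheme is a complete intersection of degree $4$. It has no embedded components. If it is not integral, it has a reduced component of degree $1$ or $2$. Degree $1$ is excluded by hypothesis. A component of degree $2$ is a quadric in a hyperplane. Some member of the pencil then vanishes on this hyperplane and has rank at most $2$, which is also excluded. The last assertion holds because the homogeneous ideal is generated by the two quadrics.
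\end{proof}

\subsection*{The local extensions}

\begin{lemma}\label{sylow}
Let $E'/E$ be a finite separable extension whose degree is divisible by $2^h$. There are an extension $E''/E'$ of odd degree and fields
$E\subset E_0\subset E_1\subset\dots\subset E_h\subset E''$ with $[E_{i+1}:E_i]=2$ for $0\leqslant i<h$.
\end{lemma}

\begin{proof}
Let $M$ be a Galois closure of $E'/E$. Choose a Sylow $2$-subgroup $P'$ of $\Gal(M/E')$ and a Sylow $2$-subgroup $P\supset P'$ of $\Gal(M/E)$. The index $[P:P']$ is divisible by $2^h$, and $P$ is joined to $P'$ by a chain of subgroups of successive index $2$. Take their fixed fields, and put $E''=M^{P'}$.
\end{proof}

Over a local field, every extension of even degree kills the $2$-torsion of the Brauer group. Over a $p$-adic field, the only anisotropic form of rank at least $4$ is the quaternion norm form, which becomes hyperbolic over any quadratic extension.

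\section{The case of cohomological dimension one}

In this section $k$ is a field such that every conic over a finite extension of $k$ has a rational point. This holds if $k$ has $2$-cohomological dimension at most $1$. No smoothness is assumed. The argument is elementary, and it is the model for the construction in Section 3.

Anisotropic forms over $k$ have dimension at most $2$. Hence a form in five variables has a null subspace of dimension $2$, and a form in seven variables has one of dimension $3$.

\subsection*{Two quadrics}

\begin{lemma}\label{six}
Two forms in seven variables over $k$ have a null vector. The same holds in six variables if some non-trivial $k$-linear combination of the forms is degenerate.
\end{lemma}

\begin{proof}
It suffices to find a subspace of dimension $3$ on which a non-trivial combination $A$ vanishes, since a second generator of the pencil has a zero there. In seven variables any $A$ will do. In six variables, take $A$ degenerate and $e\ne0$ in its radical. The form induced on the quotient by $e$ has a null subspace of dimension $2$, and we take its inverse image.
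\end{proof}

\begin{proposition}\label{nine}
Two forms $A,B$ in nine variables over $k$ have a null subspace of dimension $2$.
\end{proposition}

\begin{proof}
The binary form $\det(\lambda A+\mu B)$ of degree $9$ has a zero over an extension of odd degree. By Theorem \ref{amer} we may therefore assume that the radical of $A$ contains a vector $e\neq0$.

If $B(e)=0$, then $e$ is null and $\dim e^\perp/e\geqslant7$, so Lemma \ref{six} applies. Otherwise, choose a null vector $x$ in the hyperplane $B(e,\cdot)=0$, which has dimension $8$. The space $x^\perp/x$ has dimension at least $6$. It contains the image of $e$, which is non-zero and lies in the radical of $A$. Lemma \ref{six} applies again.
\end{proof}

\subsection*{Three quadrics}

\begin{theorem}\label{cdone}
Three forms $A,B,C$ in eleven variables over $k$ have a null vector over an extension of odd degree.
\end{theorem}

\begin{proof}
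After an extension of odd degree and a change of generators, the radical of $A$ contains a vector $u\ne0$. Replacing $B,C$ by suitable combinations, we may assume that $B(u)=0$. For the pair $A,B$, the space $u^\perp/u$ has dimension at least $9$. By Proposition \ref{nine}, $A$ and $B$ vanish on a subspace of dimension $3$ containing $u$. The form $C$ has a zero on this subspace.
\end{proof}

\section{The case of number fields}

From now on $k$ is a number field. Let $Y=\{A=B=0\}\subset\bbP(V)$ be a smooth complete intersection with $\dim V=9$.

\subsection*{The variety of lines}

Let $F$ be the variety of lines on $Y$, and let $I$ be the variety of pairs $(x,\ell)$ with $\ell\in F$ and $x\in\ell$. They are smooth and projective, of dimensions $8$ and $9$. The fibre of $I\to Y$ over $x$ is the intersection of two quadrics
$$Y_x=\{A=B=0\}\subset\bbP(x^\perp/x)=\bbP^5.$$

\begin{lemma}\label{fibres}
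Let $x$ be a geometric point of $Y$.
\begin{itemize}
\item[(i)] Every member of the pencil has rank at least $4$ on $x^\perp/x$. The scheme $Y_x$ is integral of dimension $3$ and lies in no hyperplane.
\item[(ii)] If $x$ lies outside nine fixed hyperplanes, every member has rank at least $5$ on $x^\perp/x$.
\end{itemize}
Moreover, $F$ is geometrically integral and has trivial Brauer group over every finite extension of $k$.
\end{lemma}

\begin{proof}
Since $Y$ is smooth, $x^\perp$ has codimension $2$. Restriction to it lowers the rank by at most $4$. The singular members thus keep rank at least $4$, and the others keep rank at least $5$. A form of rank at least $5$ cannot vanish on a subspace of codimension $2$, so Lemma \ref{integral} gives (i).

Let $e$ be the vertex of one of the nine singular members. The condition $e\in x^\perp$ confines $x$ to a hyperplane. If it fails, $x^\perp$ maps isomorphically onto a hyperplane of $V/e$, and this member has rank at least $6$ on $x^\perp$. This proves (ii).

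The proper morphism $I\to Y$ has geometrically integral fibres of constant dimension. Hence the smooth varieties $I$ and $F$ are geometrically integral. The generic fibre of $I\to Y$ is a smooth complete intersection of dimension $3$, so a class in $\Br(I)$ comes from $\Br(k(Y))$. The fibres over points of codimension $1$ are geometrically integral, so the class on $k(Y)$ is unramified. It is therefore constant. Since $I$ is a projective bundle over $F$, the Brauer group of $F$ is trivial. The argument applies over any finite extension.
\end{proof}

\subsection*{The first conic bundle}

\emph{Suppose that $A$ is singular.} Let $e$ be its vertex. Then $B(e)\ne0$. Put
$$U=\{x\in V:B(e,x)=0\},\qquad Y_0=Y\cap\bbP(U).$$
The discriminant of the pencil on $U$ divides its discriminant on $V$, so $Y_0\subset\bbP^7$ is smooth.

The form $A$ is non-degenerate on $U$. Define $T\colon U\to U$ by $A(Tx,y)=B(x,y)$, and put $N(x)=A(Tx)$. In suitable coordinates on $U_{\bar k}$,
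$$A=\sum x_i^2,\qquad B=\sum b_ix_i^2,\qquad N=\sum b_i^2x_i^2,$$
with distinct $b_i$. By the Vandermonde determinant, a common zero of these forms has at least four non-zero coordinates, and the Jacobian matrix has rank $3$ there. Hence $Y_1=Y_0\cap\{N=0\}$ is a smooth geometrically integral variety of dimension $4$.

For $x\in Y_0\setminus Y_1$ we have
$$x^\perp/x=W_x\oplus\langle e\rangle,\qquad W_x=(x^\perp\cap U)/x.$$
The space $x^\perp\cap U$ is the $A$-orthogonal in $U$ of $\langle x,Tx\rangle$. The Gram matrix of $x,Tx$ is diagonal, with entries $0$ and $N(x)$. Writing $\mathbb H$ for the hyperbolic plane, we obtain
\begin{equation}\label{witt}
A|_U\simeq\mathbb H\perp\langle N(x)\rangle\perp A|_{W_x}.
\end{equation}
In particular $R_x=\{A=0\}\subset\bbP(W_x)$ is a smooth quadric threefold. Projection from $e$ gives a morphism $Y_x\to R_x$, denoted by $y\mapsto\bar y$.

Let $F^0\subset F$ be the open set of lines which do not lie in $Y_0$ and do not meet $Y_1$. A line $\ell\in F^0$ meets $Y_0$ in a single point $x$, and it corresponds to a point $y\in Y_x\setminus\bbP(W_x)$. The lines of $R_x$ through $\bar y$ form a smooth conic. These conics define a smooth conic bundle
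$$\Sigma_1\longrightarrow F^0.$$
A point of $\Sigma_1$ is a triple $(x,m,y)$, where $m\subset R_x$ is a line through $\bar y$.

\begin{lemma}\label{Done}
The complement of $F^0$ in $F$ has at most one geometric component of codimension $1$.
\end{lemma}

\begin{proof}
The lines on $Y_0$ form a variety of dimension $6$. The lines meeting $Y_1$ form the image of $I\times_YY_1$, which is geometrically irreducible of dimension $7$ by Lemma \ref{fibres}(i).
\end{proof}

We obtain a second description of $\Sigma_1$ by choosing $m$ before $y$. Let $M$ be the variety of pairs $(x,m)$, where $x\in Y_0\setminus Y_1$ and $m$ is a line of $R_x$. The fibre of $M$ over $x$ is the Severi--Brauer variety of the even Clifford algebra of $A|_{W_x}$. It has dimension $3$, and its class is killed by $2$.

\begin{lemma}\label{second}
The variety $\Sigma_1$ is birational over $M$ to a conic bundle with smooth generic fibre. If $Y_0$ has a point over an extension $K/k$, then $(\Sigma_1)_K$ is a tower.
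\end{lemma}

\begin{proof}
The form $A$ vanishes on the plane $\langle m,e\rangle$. The fibre of $\Sigma_1$ over $(x,m)$ is the conic cut out by $B$ in this plane, with its points on $m$ removed. This conic is smooth when $B|_m$ is non-degenerate.

Suppose that, for some geometric point $x$, the form $B$ is degenerate on every line of $R_x$. Let $p\in R_x$ be a zero of $B$. Then $B(p,\cdot)$ vanishes on all lines of $R_x$ through $p$, and these span the tangent space at $p$. So $B(p,\cdot)$ is a multiple of $A(p,\cdot)$ on $W_x$. Thus $R_x\cap\{B=0\}$, which has dimension at least $2$, lies in the union of the eigenspaces of $B$ relative to $A$ on $W_x$. One of these eigenspaces has vector dimension at least $3$. The corresponding member of the pencil has rank at most $2$ on $W_x$, hence at most $3$ on the orthogonal sum $W_x\oplus\langle e\rangle$. This contradicts Lemma \ref{fibres}(i) and proves the first assertion.

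It remains to show that $(Y_0)_K$ is a tower if it has a $K$-point $p$. The lines through $p$ on the quadric $A+tB=0$ in $\bbP(U)$ form a smooth quadric of dimension $4$ over $K(t)$. To a general $x\in Y_0$ associate the parameter $t=-A(p,x)/B(p,x)$ and the line $\langle p,x\rangle$. The point $x$ is recovered as the second zero of $B$ on this line. We obtain a generically injective rational map from $(Y_0)_K$ to a quadric bundle over $\bbP^1_K$. Both have dimension $5$, so the map is birational.
\end{proof}

\begin{proposition}\label{globalone}
Let $K/k$ be a finite extension. If $\Sigma_1$ has a zero-cycle of degree $1$ over every completion of $K$, then $Y_K$ contains a line.
\end{proposition}

\begin{proof}
The morphism $\Sigma_1\to Y_0$ and Theorem \ref{amer} show that $Y_0$ has a point over every completion of $K$. Smooth intersections of two quadrics in $\bbP^7$ satisfy the Hasse principle \cite{HB}, so $Y_0(K)\ne\varnothing$. By Lemma \ref{second} and Proposition \ref{tower}, a smooth projective model of $(\Sigma_1)_K$ satisfies (Br-ZC). Its Brauer group is trivial by Lemmas \ref{brauerconics}, \ref{fibres} and \ref{Done}. Hence it has a zero-cycle of degree $1$. By the Lang--Nishimura lemma, $F_K$ has a point of odd degree. Theorem \ref{amer} gives a line over $K$.
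\end{proof}

\begin{theorem}\label{lines}
Let $Y\subset\bbP^8_k$ be a smooth complete intersection of two quadrics whose pencil has a singular member defined over $k$. Suppose that $Y$ contains a line over every completion of $k$. There is a finite set $S$ of places of $k$ such that $Y$ contains a line over every finite extension whose local degrees above $S$ are all even.
\end{theorem}

Since the discriminant has degree $9$, the hypothesis on the pencil always holds after an extension of odd degree.

\begin{proof}
Let $S$ be the set of places $v$ such that $\Sigma_1$ has no zero-cycle of degree $1$ over $k_v$. It is finite by the Lang--Weil estimates. Let $v\in S$. Since $F$ is smooth and $F(k_v)\ne\varnothing$, the open set $F^0$ has a $k_v$-point. The fibre of $\Sigma_1$ over it is a conic, which has a point over every extension of $k_v$ of even degree. Now apply Proposition \ref{globalone}.
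\end{proof}

\begin{corollary}\label{threefold}
The Hasse principle for lines holds on every smooth complete intersection of two quadrics in $\bbP^8_k$ which contains a quadric of dimension $3$ defined over $k$.
\end{corollary}

\begin{proof}
Some member $A$ of the pencil vanishes on the $\bbP^4$ spanned by this quadric. Then $A$ is singular and $A|_U$ is hyperbolic. By \eqref{witt}, the form $A|_{W_x}$ has Witt index $2$, so every fibre of $\Sigma_1\to F^0$ has a rational point. Local lines therefore give local points of $\Sigma_1$, and Proposition \ref{globalone} applies with $K=k$.
\end{proof}

\subsection*{A singular quadric in the net}

Let $X\subset\bbP(V')=\bbP^{10}_k$ be a smooth complete intersection of three quadrics. Smoothness means that no point of $X$ lies in the radical of a non-zero form of the net.

\begin{lemma}\label{net}
After an extension of $k$ of odd degree at most $11$, there are generators $A,B,C$ of the net, a vector $u$ and a subspace $V\subset V'$ of dimension $9$ such that:
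\begin{itemize}
\item[(i)] $A(u)=B(u)=0$ and $C(u)\ne0$;
\item[(ii)] $u$ is orthogonal to $V$ for each of $A,B,C$;
\item[(iii)] $Y=\{A=B=0\}\subset\bbP(V)$ is a smooth complete intersection.
\end{itemize}
\end{lemma}

\begin{proof}
We first work over $\bar k$. Only finitely many members of the net have corank at least $2$. Otherwise there is a smooth locally closed curve of forms $A_s$ of constant corank at least $2$. Differentiating the equations for the radical shows that $dA_s/ds$ vanishes on the radical of $A_s$. A third generator of the net has a zero on this radical, which contradicts smoothness.

At a member of corank $1$ with vertex $u$, the differential of the determinant is a non-zero multiple of $Q\mapsto Q(u)$. It does not vanish, because $u\notin X$. It follows that the discriminant $\Delta\subset\bbP^2$ is a reduced curve of degree $11$, and that its tangent line at such a member is the pencil of forms vanishing at $u$.

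Since the characteristic is $0$, there is a dense open subset $\Delta^0\subset\Delta$, defined over $k$, consisting of members of corank $1$ whose tangent line is of one of two kinds. Either it is a component of $\Delta$, or it meets $\Delta$ with multiplicity $2$ at the given point and transversally at nine other points. A general $k$-line meets $\Delta$ transversally and only in $\Delta^0$. Hence $\Delta^0$ has a closed point of odd degree at most $11$, and we pass to its residue field.

Let $A$ be the corresponding form, $u$ its vertex and $\langle A,B\rangle$ the tangent line. Complete $A,B$ to a basis by $C$. Then (i) holds. Put $V_1=\{x:C(u,x)=0\}$, a complement of $u$.

Suppose that the tangent line is not a component of $\Delta$. Then $B(u,\cdot)$ is non-zero on $V_1$, and we let $V$ be its kernel. Expanding along the row and column of $u$ gives
$$\det(\lambda A+\mu B)=c\,\mu^2\det\big((\lambda A+\mu B)|_V\big),\qquad c\ne0.$$
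The last determinant has nine distinct roots, so (ii) and (iii) hold.

Suppose that the tangent line is a component of $\Delta$. It is then the tangent line at each of its general points, so the vertices of its general members lie on $A=B=0$. If these vertices moved, the closure of their locus would meet $C=0$ at a point of $X$ lying in the radical of a member of the pencil. So they all equal $u$, and $u$ lies in the radical of both $A$ and $B$. Every geometric point of $Y'=\{A=B=0\}\subset\bbP(V_1)$ is the projection from $u$ of a point of $X$. The differentials of $A$ and $B$ are therefore independent on $Y'$, which is thus smooth. Take for $V$ a general hyperplane of $V_1$.
\end{proof}

\subsection*{The second conic bundle}

We keep the notation of Lemma \ref{net}, and let $F$ be the variety of lines on $Y$. For $\ell\in F$, the forms $A,B$ vanish on the plane $\langle u,\ell\rangle$. This plane meets $X$ in the conic $C=0$, which is smooth unless $\ell$ belongs to
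$$D=\{\ell\in F: C|_\ell\text{ is degenerate}\}.$$

\begin{lemma}\label{section}
The scheme $Z=X\cap\bbP(V)=Y\cap\{C=0\}$ is a geometrically integral complete intersection of dimension $5$. Its singular locus has dimension at most $1$.
\end{lemma}

\begin{proof}
We use the standard argument for the finiteness of the Gauss map. Since $X$ is smooth, $(Q,x)\mapsto Q(x,\cdot)$ defines a morphism $\bbP^2\times X\to\bbP(V'^{\vee})$. It is given by sections of the ample line bundle $\mathcal O(1,1)$, so it is finite. The annihilator of $V$ is a line in $\bbP(V'^\vee)$, and its inverse image has dimension at most $1$.

Hence the differentials of $A|_V,B|_V,C|_V$ are independent on $Z$ outside a set of dimension at most $1$. Every component of $Z$ has dimension at least $5$. So $Z$ is a complete intersection of dimension $5$, regular in codimension $1$. It is geometrically normal and connected, and therefore geometrically integral.
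\end{proof}

\begin{lemma}\label{Dtwo}
The closed set $D$ is geometrically irreducible, of dimension at most $7$.
\end{lemma}

\begin{proof}
We work over $\bar k$. The set $D$ is the image of
$$\tilde D=\{(x,\ell)\in I: C(x,\cdot)\text{ vanishes on }\ell\}.$$
This set is locally defined by two equations in $I$, so all its components have dimension at least $7$. It maps to $Z$.

The fibre over a smooth point $x$ of $Z$ is a hyperplane section of $Y_x$. By Lemma \ref{fibres}(i) it has dimension $2$. The fibres over the singular points have dimension at most $3$. By Lemma \ref{section}, a component of $\tilde D$ not dominating $Z$ would have dimension at most $6$. So all components dominate $Z$.

Let $x\in Z$ be general. As an integral complete intersection of quadrics, $Z$ lies in no hyperplane of $\bbP(V)$, so Lemma \ref{fibres}(ii) applies to $x$. The fibre of $\tilde D$ over $x$ is therefore cut out in $\bbP^4$ by a pencil whose members have rank at least $3$. A plane in this fibre would give a linear space of dimension $3$ in $Y$ through $x$. There are only finitely many such spaces in $Y$, and $x$ lies on none of them. By Lemma \ref{integral} the fibre is integral. Thus $\tilde D$ is irreducible of dimension $7$.
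\end{proof}

Suppose in addition that the pencil of $Y$ has a singular member defined over the ground field. After changing the generators $A,B$ of this pencil, $\Sigma_1$ is defined. Let $\Sigma_2$ be the variety of pairs consisting of a point of $\Sigma_1$ over a line $\ell\in F^0\setminus D$ and a point of the conic $X\cap\langle u,\ell\rangle$. It is the fibre product of two smooth conic bundles over $F^0\setminus D$, and it maps to $X$.

\begin{proposition}\label{globaltwo}
Let $K/k$ be a finite extension. If $\Sigma_2$ has a zero-cycle of degree $1$ over every completion of $K$, then $X_K$ has a zero-cycle of degree $1$.
\end{proposition}

\begin{proof}
As in Proposition \ref{globalone}, we have $Y_0(K)\ne\varnothing$. By Lemma \ref{second}, $(\Sigma_1)_K$ is a tower, and hence so is $(\Sigma_2)_K$. Choose a smooth projective model of $(\Sigma_2)_K$ which maps to $X_K$. It satisfies (Br-ZC) by Proposition \ref{tower}.

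By Lemmas \ref{Done} and \ref{Dtwo}, each of the two conic bundles ramifies along at most one prime divisor of $F_K$. Lemmas \ref{brauerconics} and \ref{fibres} show that the Brauer group of the model is trivial. It therefore has a zero-cycle of degree $1$, which we push forward to $X_K$.
\end{proof}

\subsection*{The local existence of a zero-cycle}

\begin{proposition}\label{local}
Let $E$ be a non-archimedean completion of $k$, and let $E'/E$ be a finite extension of degree divisible by $2^5$. Then $\Sigma_2$ has a zero-cycle of degree $1$ over $E'$.
\end{proposition}

\begin{proof}
Let $E_0\subset E_1\subset\dots\subset E_5$ be any chain of quadratic extensions with $E_0$ finite over $E$. We claim that $\Sigma_2(E_5)\ne\varnothing$.

The form $A|_U$ has rank $8$, so over $E_1$ it vanishes on a subspace of dimension $3$. Over $E_2$ the form $B$ has a zero on this subspace. Thus $Y_0(E_2)\ne\varnothing$.

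Up to birational equivalence, $\Sigma_2$ is obtained from $Y_0$ by the three fibrations
$$\Sigma_2\longrightarrow\Sigma_1\longrightarrow M\longrightarrow Y_0.$$
Their generic fibres are birational to Severi--Brauer varieties whose classes are killed by $2$. Over a local field, the rational points of a smooth geometrically integral variety are Zariski dense as soon as there is one. We may therefore choose a general point of $Y_0(E_2)$ and lift it successively to general points of $M(E_3)$, $\Sigma_1(E_4)$ and $\Sigma_2(E_5)$. This proves the claim.

By Lemma \ref{sylow} and the claim, $\Sigma_2$ has a point over an extension of $E'$ of odd degree. Applying the claim to the unramified chain starting from $E_0=E'$, we find a point over an extension of degree $2^5$. The two degrees are coprime.
\end{proof}

\subsection*{The conclusion}

\begin{theorem}\label{main}
Let $k$ be a number field and let $X\subset\bbP^n_k$, $n\geqslant10$, be a smooth complete intersection of three quadrics. There is a finite set $S$ of finite places of $k$ such that $X$ has a zero-cycle of degree $1$ over every totally imaginary finite extension $K/k$ whose local degrees above $S$ are all divisible by $2^{11}$.
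\end{theorem}

\begin{proof}
By Bertini's theorem we may assume that $n=10$. Lemma \ref{net} applies over an extension $k_1/k$ of odd degree at most $11$. The pencil of $Y$ has a singular member over an extension $k'/k_1$ of odd degree at most $9$. The variety $\Sigma_2$ is defined over $k'$. The power of $2$ dividing any local degree of $k'/k$ is at most $8\cdot8=2^6$.

By the Lang--Weil estimates, $\Sigma_2$ has points over all but finitely many completions of $k'$. Let $S$ be the set of finite places of $k$ lying under the exceptional ones.

Let $K$ be as in the statement. Since $[k':k]$ is odd, the algebra $K\otimes_kk'$ has a factor $K'$ of odd degree over $K$. Let $w$ be a place of $K'$, and let $v'$ be the place of $k'$ below it. If $w$ is archimedean, then it is complex, and $\Sigma_2$ has a $K'_w$-point. If $w$ is finite and does not lie above $S$, then $\Sigma_2$ already has a $k'_{v'}$-point. If $w$ lies above $S$, then $[K'_w:k'_{v'}]$ is divisible by $2^{11}/2^6=2^5$, and Proposition \ref{local} applies.

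By Proposition \ref{globaltwo}, $X_{K'}$ has a zero-cycle of degree $1$. So $X_K$ has a zero-cycle of odd degree. A general linear section gives one of degree $8$, and the theorem follows.
\end{proof}

\appendix
\section{Appendix}

The existence of lines on $Y$ does not imply the local hypothesis of Proposition \ref{globalone}. So our argument cannot in general give $S=\varnothing$ in Theorem \ref{lines}.

\begin{example}
Over $\bbQ$, take $A=\mathbb H\perp\mathbb H\perp\langle1,1,1,1\rangle\perp\langle0\rangle$, and a rational line $\ell$ on $A=0$ which avoids the vertex. Over $\bar\bbQ$, all pairs consisting of a quadric of rank $8$ in $\bbP^8$ and a line on it avoiding the vertex are projectively equivalent, and every smooth intersection of two quadrics provides such a pair. Hence $Y=\{A=B=0\}$ is smooth for a general rational form $B$ vanishing on $\ell$.

This $Y$ contains a rational line. A point of $\Sigma_1$ would give a null subspace of dimension $3$ for $A|_U$. But $\langle1,1,1,1\rangle$ is anisotropic over $\bbR$ and over every extension of $\bbQ_2$ of odd degree. Thus $\Sigma_1$ has no zero-cycle of degree $1$ over $\bbR$ or over $\bbQ_2$.
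\end{example}

\end{document}
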